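\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{openquestion}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\leg}{\Lambda}
\newcommand{\les}{\leq_{\mathrm{s}}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{r}
\DeclareMathOperator{\lk}{lk}
\newcommand{\TB}{\overline{\mathrm{tb}}}
\newcommand{\SL}{\overline{\mathrm{sl}}}

\title[Simple-ribbon concordance]{Braid Index, Arc Index, and Simple-Ribbon Concordance}
\author{Claude}
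\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the braid index and the arc index of a link cannot decrease under a simple-ribbon concordance, with no hypothesis on either end. Both statements follow from a result in contact topology: the classical invariants of any Legendrian representative of the larger link are also realized by the smaller link. When the two links have the same maximal Thurston--Bennequin number, we show that every maximal representative of the larger one is the top of a decomposable Lagrangian concordance from the smaller one. The corresponding questions for arbitrary ribbon concordances remain open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Context and aims}

Write $L_0 \leq L_1$ if there is a ribbon concordance from $L_0$ to $L_1$, that is, a concordance built from births and saddles. Since Gordon introduced this relation \cite{Gor81}, the expectation has been that $L_0$ is simpler than $L_1$ by any reasonable measure. For knots, the relation is a partial order \cite{Ago22}, and it induces injections on knot Floer homology \cite{Zem19}, Khovanov homology \cite{LZ19}, and Khovanov--Rozansky homology \cite{Kan22}. The Seifert genus is monotone \cite{Zem19}, as are the simplicial volume and the dilatation of fibered knots \cite{AR26}; see also \cite{BHS26}.

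Less is known about invariants defined by minimizing over diagrams. Monotonicity of the crossing number is a folklore conjecture, recorded in \cite[Section~7]{Dun26}. This paper concerns the parallel problem for the braid index $b$, the arc index $\alpha$, and their contact counterparts, the maximal self-linking number $\SL$ and the maximal Thurston--Bennequin number $\TB$.

\begin{question}\label{q:main}
If $L_0 \leq L_1$, must $b(L_0) \leq b(L_1)$ and $\alpha(L_0) \leq \alpha(L_1)$? Must $\SL(L_0) \geq \SL(L_1)$ and $\TB(L_0) \geq \TB(L_1)$?
\end{question}

The injectivity theorems give an answer when a homological bound happens to be sharp for $L_0$. For instance, \cite{LZ19} yields the inequality for $\TB$ whenever Ng's Khovanov bound \cite{Ng05} is sharp for $L_0$. That bound is not always sharp, however, so a statement about arbitrary $L_0$ calls for an argument that constructs representatives of $L_0$ out of those of $L_1$.

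We give such an argument for one class of concordances. After band slides, any ribbon concordance is described by disjoint disks in the complement of $L_0$, each joined to $L_0$ by a band. The bands may be knotted, may link $L_0$ and one another, and may pass through the disks. We write $L_0 \les L_1$, and speak of a \textbf{simple-ribbon concordance}, if $L_1$ is obtained from $L_0$ by finitely many such operations in which \emph{each disk is pierced at most once}. This is the relation generated by the simple-ribbon fusions of Kishimoto, Shibuya, and Tsukamoto \cite{KST16}, who studied their effect on the genus. We answer Question~\ref{q:main} for $\les$. We do not settle it for all ribbon concordances.

\subsection{Monotonicity}

All links are oriented and lie in $S^3$, which carries its standard contact structure $\xi$. For a Legendrian link, $\tb$ and $\rot$ denote the total Thurston--Bennequin and rotation numbers. For knots, our main theorem says that the mountain range of $L_1$ is contained in that of $L_0$.

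\begin{theorem}\label{thm:range}
Suppose that $L_0 \les L_1$. For every Legendrian representative $\leg_1$ of $L_1$, there is a Legendrian representative $\leg_0$ of $L_0$ with
\[
\tb(\leg_0) = \tb(\leg_1) \quad\text{and}\quad \rot(\leg_0) = \rot(\leg_1).
\]
In particular, $\TB(L_0) \geq \TB(L_1)$ and $\SL(L_0) \geq \SL(L_1)$.
\end{theorem}

Applying the theorem to a concordance and to its mirror image, we obtain statements in which contact topology no longer appears. Let $c$ denote the crossing number.

\begin{theorem}\label{thm:indices}
If $L_0 \les L_1$, then $b(L_0) \leq b(L_1)$ and $\alpha(L_0) \leq \alpha(L_1)$. If $L_0$ and $L_1$ are knots, then also $c(L_0) \leq c(L_1)^2$.
\end{theorem}

\subsection{The case of equality}

Lagrangian concordances preserve $\tb$ \cite{Cha10}, so they are one source of equality in Theorem~\ref{thm:range}. Etnyre and Leverson \cite{EL24} realize ribbon concordances by Lagrangian ones after stabilizing the ends. In the extremal case, we can instead keep the top end fixed.

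\begin{theorem}\label{thm:equality}
Suppose that $L_0 \les L_1$ and that $\leg_1$ is a Legendrian representative of $L_1$ with $\tb(\leg_1) = \TB(L_0)$. Then there is a decomposable Lagrangian concordance from a Legendrian representative of $L_0$ to $\leg_1$.
\end{theorem}

\subsection{Cutting bands}

The difficulty in all three theorems is that $\leg_1$ is given with no reference to the bands, so that cutting a band may lower $\tb$ by a large amount. We bound this loss in terms of any Legendrian circle that surrounds the band. The bound holds for arbitrary oriented band moves, and it has the following topological consequence.

\begin{proposition}\label{prop:band}
Let $\Delta$ be a disk whose interior meets a link $L$ transversely in two points of opposite sign and whose boundary misses $L$. Let $L_\Delta$ be the result of cutting $L$ open along $\Delta$ and joining the two loose ends on each side. Then
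\[
b(L_\Delta) \leq b(L \cup \partial\Delta) \quad\text{and}\quad \alpha(L_\Delta) \leq \alpha(L \cup \partial\Delta).
\]
\end{proposition}

To prove Theorem~\ref{thm:range}, we choose the cheapest of all Legendrian cuts of all the bands. This cut splits off an unknot, and a parallel copy of that unknot surrounds another band. If discarding the unknot did not repay the cost of the cut, then its parallel copy would produce a cheaper cut.

\subsection{Organization}

We use basic Legendrian knot theory as in \cite{Etn05} and convex surface theory as in \cite{Gir91, Hon00}. Section~\ref{sec:fusions} contains the smooth topology. In Section~\ref{sec:cuts}, we construct Legendrian cuts and estimate their cost. The results stated above are proved in Section~\ref{sec:proofs}, which ends by explaining where the hypothesis on the disks is needed.

\section{Simple-ribbon fusions}
\label{sec:fusions}

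In this section, we reduce the relation $\les$ to a single kind of move and isolate the property of that move used later. The symbol $\cong$ means that two links, or two pairs consisting of a link and a surface, differ by an ambient isotopy of $S^3$.

\subsection{Presentations}

\begin{definition}\label{def:presentation}
A \textbf{presentation} of $L_1$ over $L_0$ consists of disjoint disks $D_1, \dots, D_m$ in $S^3 \setminus L_0$ and disjoint bands $B_1, \dots, B_m$, each an embedded copy of $[0,1] \times [0,1]$, such that:
\begin{itemize}
\item $B_i$ meets $L_0 \cup \partial D_1 \cup \dots \cup \partial D_m$ exactly in its ends $\{0\} \times [0,1] \subset L_0$ and $\{1\} \times [0,1] \subset \partial D_i$;
\item away from its ends, $B_i$ meets the disks transversely in arcs of the form $\{s\} \times [0,1]$, called \textbf{singularities}; and
\item $L_1$ is the result of oriented surgery along all of the bands.
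\end{itemize}
The presentation is \textbf{simple} if each disk contains at most one singularity. It is \textbf{cyclic} if $m \geq 1$ and each $D_i$ contains exactly one singularity, which lies on $B_{i+1}$, with indices read modulo $m$.
\end{definition}

Thus $L_0 \les L_1$ means that $L_1$ is reached from $L_0$ by a finite sequence of isotopies and simple presentations. Cyclic presentations describe the elementary simple-ribbon fusions of \cite{KST16}.

Suppose that $D_i$ contains no singularity. Then $D_i \cup B_i$ is an embedded disk that meets $L_1$ in an arc of its boundary. Pushing this arc across the disk shows that $D_i$ and $B_i$ can be deleted without changing the isotopy class of $L_1$. We call this \textbf{retracting} $D_i$.

\begin{lemma}\label{lem:cyclic}
If $L_0 \les L_1$, then $L_1$ is reached from $L_0$ by a finite sequence of isotopies and cyclic presentations.
\end{lemma}

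\begin{proof}
It suffices to treat one simple presentation, and we induct on $m$. If some disk contains no singularity, we retract it. Otherwise, let $\pi(i)$ be the index of the band that pierces $D_i$, and let $S$ be a periodic orbit of the map $\pi$. The disks and bands with indices outside $S$ form a smaller simple presentation of a link $L'$ over $L_0$. The disks with indices in $S$ are pierced only by bands with indices in $S$, so they are disjoint from $L'$. Together with those bands, they form a cyclic presentation of $L_1$ over $L'$.
\end{proof}

\subsection{Cutting disks}

A \textbf{cutting disk} for a link $L$ is a disk $\Delta$ as in Proposition~\ref{prop:band}. Write $L \cap \Delta = \{p,q\}$, and choose a product neighborhood $\Delta \times [-1,1]$ that meets $L$ in $\{p,q\} \times [-1,1]$. For an embedded arc $a \subset \operatorname{int}\Delta$ from $p$ to $q$, the rectangle $Q = a \times [-1,1]$ has two \emph{vertical} sides on $L$. Replacing them by the two \emph{horizontal} sides produces $L_\Delta$. Any two choices of $a$ are related by an isotopy of $\Delta$ that fixes $p$ and $q$, so the isotopy class of $(L,Q)$ depends only on that of $(L,\Delta)$.

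Suppose that a component $U$ of $L_\Delta$ contains exactly one horizontal side of $Q$. The boundary torus $T$ of a thin regular neighborhood of $U$ meets $L \cup Q$ in a single arc. A \textbf{parallel} of $U$ is a Seifert longitude on $T$ that avoids this arc, or any curve isotopic to such a longitude in $S^3 \setminus L$. A nonseparating simple closed curve on a once-punctured torus is determined up to isotopy by its slope. Hence all parallels of $U$ are isotopic in $S^3 \setminus L$.

Given a cyclic presentation, let $\Delta_{i+1}$ be the disk obtained by removing a thin collar from $D_i$. It is a cutting disk for $L_1$, and it crosses the band $B_{i+1}$.

\begin{lemma}\label{lem:topology}
Fix a cyclic presentation of $L_1$ over $L_0$ and an index $i$.
\begin{enumerate}
\item The link $(L_1)_{\Delta_i}$ is the split union of a copy of $L_0$ and an unknot $U$, and $U$ contains exactly one horizontal side of $Q$.
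\item Every parallel of $U$ bounds a cutting disk $\Delta'$ with $(L_1, \Delta') \cong (L_1, \Delta_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Q$ to be a short piece of $B_i$ around its singularity. By an ambient isotopy preserving $L_1$, slide $Q$ along $B_i$ to the end that lies on $\partial D_i$. Cutting along $Q$ now produces the component $U = \partial D_i$. One parallel of $U$ is $\partial \Delta_{i+1}$, which proves (2).

The rest of $B_i$ is a finger attached to $L_0$, and we push it back into $L_0$. If $m>1$, the disk $D_{i-1}$ now has no singularity and can be retracted. This frees $D_{i-2}$, and so on around the cycle. None of these isotopies crosses $U$. At the end, only $L_0$ and $U$ remain, and $U$ bounds the disk $D_i$ in the complement of $L_0$. This proves (1).
\end{proof}

\section{Legendrian cuts}
\label{sec:cuts}

We now carry out the operation $L \mapsto L_\Delta$ on Legendrian links. Lemma~\ref{lem:cost} computes its effect on the classical invariants, Lemma~\ref{lem:width} bounds that effect in terms of $\partial\Delta$, and Lemma~\ref{lem:parallel} constructs Legendrian parallels.

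\subsection{Conventions}

Fix a contact form $\theta$ for $\xi$. Set
\[
\sigma_\pm(\leg) = \tb(\leg) \pm \rot(\leg).
\]
Both numbers are congruent modulo $2$ to the number of components of $\leg$. A stabilization lowers one of them by $2$ and preserves the other, and either choice is possible. The maximum of $\sigma_-$ over the Legendrian representatives of $L$ is $\SL(L)$.

We allow Legendrian curves to have corners at which the two tangent lines are distinct. To round a corner, take a Darboux chart for $\theta$ and round the Lagrangian projection, keeping it embedded and making no net change in area. The Thurston--Bennequin number of the result is the linking number of the unrounded curve with its Reeb pushoff. In the computation of the rotation number, a corner contributes a turning angle of absolute value less than $\pi$.

We will use the following standard observation about framings twice.

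\begin{lemma}\label{lem:twist}
Let $\gamma$ be a Legendrian arc and let $V$ be a contact vector field such that $f = \theta(V)|_\gamma$ has only simple zeros. Then $V$ is nowhere tangent to $\gamma$. It lies in $\xi$ exactly at the zeros of $f$, and at each zero it passes through $\xi$ in the right-handed sense.
\end{lemma}

\begin{proof}
Choose coordinates near $\gamma$ in which $\theta = dz - y\,dx$ and $\gamma$ lies on the $x$-axis. Along $\gamma$, the $(y,z)$-component of $V$ is $(f',f)$, which never vanishes. The pushoff of $\gamma$ in this direction has as its front the graph of a small multiple of $f$. Each zero of $f$ gives a front crossing between two strands with the same horizontal direction, and such a crossing is positive.
\end{proof}

\subsection{Convex position}

As in the treatment of connected sums in \cite{EH03}, we arrange for the link to cross a convex surface along the dividing set.

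\begin{lemma}\label{lem:convex}
Let $\Delta$ be a cutting disk for a Legendrian link $\leg$, and suppose that $C = \partial\Delta$ is Legendrian. After a Legendrian isotopy of $\leg$ and an isotopy of $\Delta$ relative to $C$, which do not change the smooth isotopy class of $(\leg,\Delta)$, the following hold.
\begin{enumerate}
\item There is a neighborhood $\Delta \times (-\delta,\delta)$ on which $\xi = \ker(\beta + u\,dt)$, where $\beta$ is a $1$-form and $u$ is a function on $\Delta$.
\item The dividing set $\Gamma = u^{-1}(0)$ consists of $-\tb(C)$ arcs. If $v_\pm$ is the number of components of $\{\pm u > 0\}$, then $|\rot(C)| = |v_+ - v_-|$.
\item The link $\leg$ meets the neighborhood in $\{p,q\} \times (-\delta,\delta)$, where $p,q \in \Gamma$.
\item There is a flow $\varphi_r$ on $\Delta$, fixing $\Gamma$ pointwise, such that
\[
\Psi_r(x,t) = (\varphi_{-r}(x), e^{-r}t)
\]
is a contactomorphism of $(\Delta \times \R, \ker(\beta + u\,dt))$ for every $r$.
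\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tb(C)<0$, we can make $\Delta$ convex by a perturbation that is $C^0$-small near $C$ and $C^\infty$-small elsewhere \cite[Proposition~3.1]{Hon00}. This gives (1). Tightness excludes closed dividing curves, and (2) then follows from the usual formulas for $\tb$ and $\rot$ in terms of $\Gamma$ \cite{Kan98, Hon00}.

The contact condition says that $\Omega = u\,d\beta + \beta \wedge du$ is an area form. Define $Y$ by $\iota_Y \Omega = \beta$. This vector field directs the characteristic foliation. It is tangent to $C$, and it satisfies $du(Y) = -1$ along $\Gamma$. On $\Delta \setminus \Gamma$, put $\lambda = \beta/u$. Then
\[
d\lambda = \Omega/u^2, \qquad \iota_{uY}\,d\lambda = \lambda, \qquad \lambda(uY)=0.
\]
The flow $\varphi_r$ of $uY$ therefore fixes $\Gamma$ and satisfies $\varphi_r^*\lambda = e^r\lambda$. It follows that $\Psi_r$ preserves the contact structure away from $\Gamma \times \R$, and hence everywhere. This proves (4).

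It remains to arrange (3). Let $A \subset \Delta$ be the union of the orbits of $Y$ that miss $\Gamma$. It is a compact subset of $\Delta \setminus \Gamma$ that is invariant under $\varphi_r$. Since $\varphi_r$ scales $d\lambda$ by $e^r$, the set $A$ has measure zero. After a small Legendrian perturbation of $\leg$, the two points of $\leg \cap \Delta$ lie on distinct orbits of $Y$, both of which meet $\Gamma$.

Consider a contact Hamiltonian that equals $t\,g(x)$ near $\Delta$, where $g$ is supported near a segment of one of these orbits. Along $\Delta$, its contact vector field is $g$ times a nowhere-zero multiple of $Y$. Its flow thus preserves $\Delta$ and slides points along the orbit. Using two such flows, we move the points of $\leg \cap \Delta$ to points $p,q \in \Gamma$.

Near $\Gamma$, the form $\beta$ does not vanish, so we can write $\beta = k\,dz$ with $k>0$. Setting $y = -u/k$ gives coordinates in which
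\begin{equation}\label{eq:chart}
\xi = \ker(dz - y\,dt), \qquad \Gamma = \{y = 0\}.
\end{equation}
Near $p$, the link $\leg$ is transverse to $\Delta$, so it is the $1$-jet of a function $z(p) + f(t)$ with $f(0) = f'(0) = 0$. Multiplying $f$ by a cutoff function that vanishes near $t=0$ is a small Legendrian isotopy through links transverse to $\Delta$. Doing the same at $q$ and shrinking $\delta$ gives (3).
\end{proof}

Each $\Psi_r$ preserves $\{p,q\} \times \R$, and any compact set is carried into $\Delta \times (-\delta,\delta)$ once $r$ is large. We may therefore perform compactly supported modifications of $\leg$ in the model $\Delta \times \R$ and transfer them to $S^3$.

\subsection{The width of a cut}

Keep the notation of Lemma~\ref{lem:convex} and its proof. Let $a \colon [0,1] \to \operatorname{int}\Delta$ be an embedded arc from $p$ to $q$ that is tangent to $Y$ near $\Gamma$. In particular, $a$ is transverse to $\Gamma$. The form $a^*\lambda$ vanishes near $a^{-1}(\Gamma)$, so $\tau(s) = -\int_0^s a^*\lambda$ is a smooth function. For every $h$, the arc $s \mapsto (a(s), \tau(s)+h)$ is Legendrian.

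\begin{definition}
A \textbf{Legendrian cut} of $\leg$ along $\Delta$ is a rectangle
\[
Q = \{(a(s), \tau(s) + h) : 0 \leq s \leq 1,\ |h| \leq 1\},
\]
transferred to $S^3$ as above. Its \textbf{width} is the integer $w \geq 1$ for which $a$ meets $\Gamma$ in $w+1$ points, counting its endpoints. We write $\leg_Q$ for the Legendrian link obtained by replacing the vertical sides of $Q$ with the sides $h = \pm 1$ and rounding corners.
\end{definition}

Scaling $\tau$ to zero shows that $Q$ is smoothly the rectangle associated with $\Delta$ in Section~\ref{sec:fusions}. In particular, $\leg_Q$ represents $\leg_\Delta$.

Along the vertical sides, $\xi$ is the tangent plane of $Q$. Along a horizontal side, the framing from $Q$ is given by the contact vector field $\partial_t$, whose Hamiltonian has $w+1$ simple zeros there, including the endpoints. Lemma~\ref{lem:twist} therefore gives:
\begin{equation}\label{eq:twist}
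\text{along each horizontal side, $Q$ makes $w$ right-handed half-turns relative to $\xi$.}
\end{equation}

\begin{lemma}\label{lem:cost}
If $Q$ is a Legendrian cut of width $w$, then
\[
\tb(\leg_Q) = \tb(\leg) - w
\quad\text{and}\quad
\sigma_\pm(\leg_Q) \geq \sigma_\pm(\leg) - 2\lfloor w/2 \rfloor - 1.
\]
\end{lemma}

\begin{proof}
Choose a vector field $\nu$ normal to $Q$, and extend it along $\leg$ so that it represents the contact framing. Use primes to denote small pushoffs along $\nu$. The sets $\leg \cup Q$ and $\leg' \cup Q'$ are disjoint, and $\leg_Q - \leg = \pm\partial Q$ as cycles. Hence
\[
\lk(\leg_Q, \leg_Q') = \lk(\leg,\leg') = \tb(\leg).
\]
The total twisting of $\nu$ relative to $\xi$ is zero along $\leg$, and there is no twisting along the vertical sides. By \eqref{eq:twist}, the total twisting along $\leg_Q$ is $w$ full turns. Thus $\lk(\leg_Q,\leg_Q') = \tb(\leg_Q) + w$, which proves the first formula.

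To compare rotation numbers, use a trivialization of $\xi$ that is $t$-invariant on the product neighborhood. The vertical sides contribute nothing. The horizontal sides are translates of each other, traversed in opposite directions, so their contributions cancel. The four corners contribute less than two full turns in all. Therefore $|\rot(\leg_Q) - \rot(\leg)| \leq 1$, and $\sigma_\pm$ drops by at most $w+1$. Finally, a cut changes the number of components by one, so the change in $\sigma_\pm$ is odd. The largest odd integer not exceeding $w+1$ is $2\lfloor w/2\rfloor + 1$.
\end{proof}

\begin{lemma}\label{lem:width}
In the setting of Lemma~\ref{lem:convex}, there is a Legendrian cut along $\Delta$ whose width $w$ satisfies
\begin{align}
w &\leq \max\{-\tb(C) - 1,\ 1\}, \label{eq:width1}\\
2\lfloor w/2 \rfloor + 1 &\leq -\tb(C) - |\rot(C)|. \label{eq:width2}
\end{align}
\end{lemma}

\begin{proof}
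The tree dual to $\Gamma$ has $-\tb(C)$ edges and $v_+ + v_-$ vertices, and adjacent vertices have opposite signs. Hence
\[
-\tb(C) - |\rot(C)| = v_+ + v_- - 1 - |v_+ - v_-| = 2\min\{v_+,v_-\} - 1.
\]
If $p$ and $q$ lie on the same dividing arc, join them through an adjacent region. Then $w=1$, and both inequalities hold.

Otherwise, let $a$ cross only the dividing arcs that separate $p$ from $q$, once each. The $w+1$ dividing arcs met by $a$ are distinct, which gives \eqref{eq:width1}. They form a path in the dual tree with $w+2$ vertices of alternating signs. Thus $\min\{v_+,v_-\} \geq \lfloor w/2\rfloor + 1$, which gives \eqref{eq:width2}.
\end{proof}

\subsection{Legendrian parallels}

A parallel of a component of $\leg_Q$ has to follow the twisting of $Q$. When $Q$ is wide, our construction of a Legendrian parallel requires stabilizations, and we need to count them.

\begin{lemma}\label{lem:parallel}
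Let $Q$ be a Legendrian cut of $\leg$ of width $w$. Suppose that $\Upsilon$ is an unknotted component of $\leg_Q$ that contains exactly one horizontal side of $Q$, and put $n = -\tb(\Upsilon)$. Then $\Upsilon$ has a Legendrian parallel $C \subset S^3 \setminus \leg$ such that:
\begin{enumerate}
\item if $w \leq 2n$, then $C$ is Legendrian isotopic to $\Upsilon$ in $S^3$; and
\item if $w > 2n$, then $-\tb(C) = w - n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before rounding, $\Upsilon$ is the union of a horizontal side $e$ of $Q$ and an arc $\kappa \subset \leg$. Choose a function $f$ on $e \cup \kappa$ that equals $1$ or $-1$ near each corner and has only simple zeros, with $w$ zeros on $e$ and $|2n-w|$ zeros on $\kappa$. This is possible because the total number of zeros is even. Extend $f$ to a contact Hamiltonian that is constant near each corner, and let $V$ be its contact vector field.

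Let $C_0$ be the image of $e \cup \kappa$ under the flow of $V$ for a short time. Near the corners, $V$ is the Reeb field up to sign, so it is transverse to $Q$. Elsewhere, Lemma~\ref{lem:twist} applies. It follows that $C_0$ is disjoint from $\leg$. After rounding, $C_0$ is Legendrian isotopic to $\Upsilon$.

Along $e$, the field $V$ makes $w$ right-handed half-turns relative to $\xi$, and by \eqref{eq:twist} so does $Q$. Hence $V|_e$ is homotopic, through normal fields and relative to its endpoints, to a field transverse to $Q$. This homotopy gives an isotopy in $S^3 \setminus \leg$ from $C_0$ to a longitude of $\Upsilon$ that avoids $Q$.

If $w \leq 2n$, then $V$ makes $2n$ right-handed half-turns in total. The framing of $C_0$ is then $\tb(\Upsilon) + n = 0$, and we take $C = C_0$.

Suppose that $w > 2n$. In a standard neighborhood of $\kappa$, the front of $C_0$ crosses the zero section $w - 2n$ times, always positively. At each of these crossings, stabilize $C_0$ by a small zigzag whose middle strand is the only one to cross the zero section. That strand runs backward, so the positive crossing is replaced by a negative one. The resulting curve $C$ makes $w - (w-2n) = 2n$ right-handed half-turns in total, so it is a parallel of $\Upsilon$. Moreover, $-\tb(C) = n + (w-2n) = w-n$.
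\end{proof}

\section{Monotonicity}
\label{sec:proofs}

\subsection{A cut of least width}

The following proposition is the main step toward Theorems~\ref{thm:range} and~\ref{thm:equality}. Fix a cyclic presentation of $L_1$ over $L_0$. We call a cutting disk $\Delta$ for a representative $\leg$ of $L_1$ \textbf{admissible} if $(\leg,\Delta) \cong (L_1,\Delta_i)$ for some $i$.

\begin{proposition}\label{prop:main}
Let $\leg_1$ be a Legendrian representative of $L_1$.
\begin{enumerate}
\item There is a Legendrian representative $\leg_0$ of $L_0$ with $\sigma_\pm(\leg_0) \geq \sigma_\pm(\leg_1)$ for both signs.
\item If $\tb(\leg_1) = \TB(L_0)$, then $\leg_1$ has an admissible disk whose boundary is Legendrian with $\tb = -1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider all Legendrian cuts, along admissible disks, of links Legendrian isotopic to $\leg_1$. Such cuts exist: approximate the boundary of any admissible disk by a Legendrian knot and apply Lemma~\ref{lem:convex}. Choose one, say $Q$, whose width $w$ is least. We may assume that it is a cut of $\leg_1$ itself.

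By Lemma~\ref{lem:topology}, $(\leg_1)_Q$ is smoothly the split union of a representative $\leg_0$ of $L_0$ and an unknot $\Upsilon$. Put $n = -\tb(\Upsilon) \geq 1$, and let $C$ be the Legendrian parallel from Lemma~\ref{lem:parallel}. By Lemma~\ref{lem:topology} again, $C$ bounds an admissible disk. Lemmas~\ref{lem:convex} and~\ref{lem:width} provide a cut along this disk whose width $w'$ satisfies \eqref{eq:width1} and \eqref{eq:width2}. By our choice of $Q$, we have $w' \geq w$.

If $w > 2n$, then $w \geq 3$ and $-\tb(C) = w-n$. In this case, \eqref{eq:width1} gives $w' \leq \max\{w-n-1,1\} < w$, a contradiction. Therefore $w \leq 2n$, and $C$ is Legendrian isotopic to $\Upsilon$. The two bounds on $w'$ now imply that
\begin{equation}\label{eq:key}
w \leq \max\{n-1,1\}
\quad\text{and}\quad
2\lfloor w/2 \rfloor + 1 \leq n - |\rot(\Upsilon)|.
\end{equation}
Since $\leg_0$ and $\Upsilon$ have linking number zero, their classical invariants add. Lemma~\ref{lem:cost} and \eqref{eq:key} give
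\begin{align*}
\sigma_\pm(\leg_0) &= \sigma_\pm((\leg_1)_Q) - \sigma_\pm(\Upsilon)\\
&\geq \sigma_\pm(\leg_1) - 2\lfloor w/2\rfloor - 1 + n - |\rot(\Upsilon)|\\
&\geq \sigma_\pm(\leg_1),
\end{align*}
which proves (1).

In the same way, $\tb(\leg_0) = \tb(\leg_1) - w + n$. If $n \geq 2$, then \eqref{eq:key} shows that $\tb(\leg_0) > \tb(\leg_1)$. Under the hypothesis of (2), we must therefore have $n=1$, and the admissible disk bounded by $C$ is the one required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Lemma~\ref{lem:cyclic}, we may assume that $L_1$ has a cyclic presentation over $L_0$. Take $\leg_0$ from Proposition~\ref{prop:main}(1). The two links have the same number of components, so both differences $\sigma_\pm(\leg_0) - \sigma_\pm(\leg_1)$ are even. They are also nonnegative, so we can make them both zero by stabilizing $\leg_0$.
\end{proof}

\subsection{Braid index and arc index}

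Let $\overline{L}$ denote the mirror image of $L$. We use the identities
\begin{equation}\label{eq:mirror}
\SL(L) + \SL(\overline{L}) = -2b(L)
\quad\text{and}\quad
\TB(L) + \TB(\overline{L}) = -\alpha(L).
\end{equation}
For the first, every transverse link is a closed braid \cite{Ben83}, and a closed $k$-braid with exponent sum $\epsilon$ has self-linking number $\epsilon-k$. The generalized Jones conjecture, proved in \cite{DP13, LM14}, states that $|\epsilon - \epsilon_0| \leq k - b(L)$, where $\epsilon_0$ is the exponent sum of any braid representative with $b(L)$ strands. Hence $\SL(L) = \epsilon_0 - b(L)$ and $\SL(\overline L) = -\epsilon_0 - b(L)$.

For the second, a grid diagram of size $k$ determines Legendrian representatives of $L$ and $\overline L$ whose Thurston--Bennequin numbers sum to $-k$. If the grid is minimal, both representatives maximize $\tb$ \cite[Corollary~3]{DP13}. For knots, this deduction is written out in \cite[Section~3.2]{SVWW23}.

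\begin{proof}[Proof of Theorem~\ref{thm:indices}]
The mirror image of a simple presentation is simple, so $\overline{L_0} \les \overline{L_1}$. The inequalities for $b$ and $\alpha$ follow from Theorem~\ref{thm:range}, applied to both pairs, and \eqref{eq:mirror}.

A grid diagram of size $k$ has at most $(k-2)^2$ crossings, since none lies in an outermost row or column. Bae and Park \cite{BP00} proved that $\alpha(K) \leq c(K) + 2$ for every knot $K$. For knots, we conclude that
\[
c(L_0) \leq (\alpha(L_0)-2)^2 \leq (\alpha(L_1)-2)^2 \leq c(L_1)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Orient $\partial\Delta$ in either way, and let $\leg \cup C$ be a Legendrian representative of $L \cup \partial\Delta$. We have $\lk(\leg,C) = 0$. By Lemma~\ref{lem:cost}, the cut provided by Lemma~\ref{lem:width} satisfies
\[
\sigma_\pm(\leg_Q) \geq \sigma_\pm(\leg) + \tb(C) + |\rot(C)| \geq \sigma_\pm(\leg \cup C).
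\]
Hence $\SL(L_\Delta) \geq \SL(L \cup \partial\Delta)$ and, on averaging the two signs, $\TB(L_\Delta) \geq \TB(L \cup \partial\Delta)$. The same holds for the mirror images, and \eqref{eq:mirror} completes the proof.
\end{proof}

\subsection{Lagrangian concordances}

A Lagrangian cobordism is \textbf{decomposable} if it is a concatenation of traces of Legendrian isotopies, $0$-handles, and $1$-handles \cite{BST15, EHK16}. A $0$-handle adds a small standard unknot. Read from top to bottom, a $1$-handle is a \emph{pinch}: two adjacent, oppositely oriented strands of a front are replaced by two facing cusps, and $\tb$ drops by $1$. A pinch may be performed in any $1$-jet chart, since its inverse is ambient surgery along a Legendrian arc \cite{Dim16}.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
First suppose that $L_1$ has a cyclic presentation over $L_0$. Proposition~\ref{prop:main}(2) gives an admissible disk $\Delta$ with $\tb(\partial\Delta) = -1$. Put it in the position of Lemma~\ref{lem:convex}. Then $\Gamma$ is a single arc, which contains both $p$ and $q$.

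The coordinates \eqref{eq:chart} are defined near the whole subarc of $\Gamma$ between $p$ and $q$. In the $(t,z)$-plane, the front of $\leg_1$ consists of two oppositely oriented horizontal lines. In the model $\Delta \times \R$, we can bring these lines together with arbitrarily small slopes and pinch them. Transferring this move to $S^3$ by $\Psi_r$ gives a Legendrian link $\leg'$ from which $\leg_1$ is obtained by a $1$-handle and an isotopy.

The link $\leg'$ represents $(\leg_1)_\Delta$. By Lemma~\ref{lem:topology}, it is smoothly the split union of a representative $\leg_0$ of $L_0$ and an unknot $\Upsilon$. Moreover,
\[
\tb(\leg_0) + \tb(\Upsilon) = \tb(\leg_1) - 1 = \TB(L_0) - 1.
\]
Since $\tb(\leg_0) \leq \TB(L_0)$ and $\tb(\Upsilon) \leq -1$, both inequalities are equalities. Now $\Upsilon$ bounds a disk in the tight manifold $S^3 \setminus \leg_0$. Topologically trivial Legendrian knots in a tight manifold are determined by their classical invariants \cite{EF09}, so $\Upsilon$ is Legendrian isotopic in $S^3 \setminus \leg_0$ to a small standard unknot. Thus $\leg_1$ is obtained from $\leg_0$ by isotopies, one $0$-handle, and one $1$-handle that joins the new component to $\leg_0$. This is a decomposable concordance.

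In general, Lemma~\ref{lem:cyclic} gives links $L_0 = M_0, M_1, \dots, M_k = L_1$, each with a cyclic presentation over the previous one. By Theorem~\ref{thm:range},
\[
\TB(L_0) \geq \TB(M_1) \geq \dots \geq \TB(M_k) \geq \tb(\leg_1) = \TB(L_0).
\]
All of these numbers are equal, so we may apply the cyclic case $k$ times, starting from the top, and concatenate. If $k=0$, we use the trivial cylinder.
\end{proof}

\subsection{Disks with several singularities}

Simplicity is essential to Lemma~\ref{lem:topology}(2), where it guarantees that the disk bounded by the parallel meets the link in only two points. There is then a single isotopy class of arcs joining these points, so we are free to follow the shortest path in the dual tree. In a disk with further singularities, the shortest path may lie in the wrong isotopy class, and cutting along it may produce a different link. The argument therefore does not answer Question~\ref{q:main} in general. A natural next case is the following.

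\begin{openquestion}
Does Theorem~\ref{thm:range} hold for every presentation with one disk and one band, where the band pierces the disk twice?
\end{openquestion}

\end{document}
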